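# OPTIMAL CONSTANTS IN THE GENERALIZED CALOGERO-COHN BOUND ON THE NUMBER OF BOUND STATES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $V(r)$ be a negative central potential such that $r^{-\nu}|V(r)|$ is nonincreasing for some $\nu>-2$. We prove that if $V$ has $n_\ell\ge1$ bound states of angular momentum $\ell$, then $n_\ell\le 1+\gamma^{-1}[\int_0^\infty|V|^{1/2}dr-j]$. The constants $j$ and $\gamma$ depend only on $\mu=(2\ell+1)/(\nu+2)$, and both are optimal. The first is the smallest positive zero of the Bessel function $J_{\mu-1}$. The second equals $j$ if and only if $\mu\le1$. For $\mu>1$ it is determined by staircase potentials, and it tends to the semi-classical value $\pi$ as $\mu\to\infty$. For monotone potentials and $\ell\ge1$, the Calogero-Cohn factor $2/\pi\simeq0.637$ is thus reduced to $0.344$ or less.

## I - Introduction

A bound on the number of bound states is most informative when it grows at the correct rate with the strength of the potential. For the radial Schrödinger equation

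$$-\varphi''+\Big[\frac{\ell(\ell+1)}{r^2}+V(r)\Big]\varphi=E\varphi ,\qquad \ell>-\tfrac12,\quad V\le0, \tag{1}$$

with $\varphi$ regular at the origin, this rate is set by

$$I=\int_0^\infty|V(r)|^{1/2}dr , \tag{2}$$

since the number $n_\ell$ of negative eigenvalues behaves like $I/\pi$ at strong coupling$^1$. We assume throughout that $I$ is finite. Narrow deep wells can bind with $I$ arbitrarily small, so a bound in terms of $I$ requires a hypothesis on the shape of $V$. For nondecreasing $V$, the theorem of Calogero$^2$ and Cohn$^3$ states that

$$n_0\le\frac2\pi\,I , \tag{3}$$

and $2/\pi$ is optimal. Chadan, Martin and Stubbe$^4$ included the centrifugal barrier. For $\ell\ge0$ and $n_\ell\ge1$ they obtained

$$n_\ell\le1+\frac2\pi\Big[I-\sqrt{\pi^2/4+\ell(\ell+1)}\Big]. \tag{4}$$

Chadan, Kobayashi, Martin and Stubbe$^5$ then replaced monotonicity by the condition

$$r^{-\nu}|V(r)|\ \text{ is nonincreasing on }(0,\infty), \tag{5}$$

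under which $V$ may oscillate if $\nu>0$. (Their parameter $p$ is $(\nu+1)/(\nu+2)$.) Put

$$\mu=\frac{2\ell+1}{\nu+2},\qquad L=\mu-\frac12 . \tag{6}$$

For $\nu\ge0$ they proved (4) with $L$ in place of $\ell$ on the right when $\mu\ge1/2$, and

$$n_\ell\le\min\Big(\frac1{\pi\mu},\frac1{2\sqrt\mu}\Big)\,I\qquad\text{when }\mu\le\tfrac12 . \tag{7}$$

They showed that the best $S$-wave constant is at least about $0.887$ times the one in (7). For $-2<\nu<0$ they gave a criterion for the absence of bound states.

Later work has taken other directions. Brau and Calogero$^{6,7}$ found bounds with the leading term $I/\pi$. These are very accurate at strong coupling, but they also contain the logarithm of a ratio of values of the potential, which $I$ does not control. Laptev, Read and Schimmer$^8$ extended (3), with larger constants, to operator-valued potentials and to two dimensions. To our knowledge, (4), its version with $L$, and (7) have remained the best bounds in terms of $I$ alone.

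Here we determine the optimal constants for every $\ell>-1/2$ and every $\nu>-2$. We show that (5) and $n_\ell\ge1$ imply

$$n_\ell\le1+\frac{I-j}{\gamma}\le\frac I\gamma , \tag{8}$$

where $j=j(\mu)$ is the first positive zero of $J_{\mu-1}$ and $\gamma=\gamma(\mu)$ is defined in (13) below. Neither $j$ nor $\gamma$ can be increased. The coefficient of $I$ is strictly smaller than in (4) and (7) for every $\mu\ne1/2$, and at $\mu=1/2$ we recover (3).

Sections II and III contain the proof of the bound, and Section IV that of its optimality. Sections V and VI give the value of $\gamma$. The extremal potentials change character at $\mu=1$. Up to this value one does best with independent wells on widely separated scales, and $\gamma=j$. Beyond it one does better with steps whose radii form a geometric progression.

## II - Reduction to sawtooth potentials

By the variational principle, $n_\ell$ is the largest dimension of a subspace of $C_c^\infty(0,\infty)$ on which the quadratic form of (1) is negative. We combine the Liouville transformation of Ref. 5 with the logarithmic variable of Ref. 9. With $\beta=1+\nu/2$, let

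$$t=\beta\log r,\qquad\varphi=r^{1/2}y(t),\qquad K(t)=r|V(r)|^{1/2}/\beta . \tag{9}$$

Then $I=\int_{\mathbb R}K\,dt$, and the quadratic form is $\beta$ times

$$\int_{\mathbb R}(\dot y^2+\mu^2y^2-K^2y^2)\,dt . \tag{10}$$

We write $N(K)$ for $n_\ell$. Condition (5) says that $e^{-t}K(t)$ is nonincreasing, and we call a function $K\ge0$ with this property *admissible*. Sums and translates of admissible functions are admissible. Moreover $(1-e^{-1})K(t)\le\int_{t-1}^tK$. An integrable admissible function is therefore bounded, tends to zero at $\pm\infty$, and is square integrable.

The basic examples are the sawtooth functions $S_T$, $0<T\le\infty$:

$$\begin{aligned}&S_T(t)=\frac{e^t}{e^T-1}\ \text{ for }0\le t<T,\qquad S_T(t+T)=S_T(t),\\ &S_\infty(t)=e^t\ \text{ for }t<0,\qquad S_\infty(t)=0\ \text{ for }t\ge0 .\end{aligned} \tag{11}$$

For finite $T$, a *trial function* is a real $y\in H^1_{\rm loc}$ with $y(t+T)=-y(t)$, and $\int_T$ is the integral over one period. For $T=\infty$, a trial function is a real $y\in H^1(\mathbb R)$, and $\int_T$ is the integral over $\mathbb R$. In both cases $\int_TS_T=1$. We define

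$$\gamma_T^2=\inf_y\frac{\int_T(\dot y^2+\mu^2y^2)\,dt}{\int_TS_T^2\,y^2\,dt}, \tag{12}$$

the infimum being over trial functions, and

$$\gamma=\inf_{0<T\le\infty}\gamma_T . \tag{13}$$

All these numbers are nondecreasing in $\mu$.

The case $T=\infty$ is explicit. Since $(x^\mu J_\mu)'=x^\mu J_{\mu-1}$, the function

$$\psi(t)=J_\mu(je^t)\quad(t\le0),\qquad\psi(t)=J_\mu(j)\,e^{-\mu t}\quad(t\ge0) \tag{14}$$

is positive and continuously differentiable. It lies in $H^1(\mathbb R)$ and solves $\ddot\psi=(\mu^2-j^2S_\infty^2)\psi$. It is thus the ground state of (12), and $\gamma_\infty=j$. In particular $\gamma\le j$.

**Lemma 1**

*Let $K$ be admissible, and either $T$-periodic ($T<\infty$) or integrable ($T=\infty$). If some trial function $y\ne0$ satisfies*

$$\int_T(\dot y^2+\mu^2y^2)\,dt\le\int_TK^2y^2\,dt , \tag{15}$$

*then $\int_TK\,dt\ge\gamma_T$.*

*Proof.* By admissibility, the distribution $(2-d/dt)K^2$ is a positive measure. It is periodic if $T<\infty$, and has the finite mass $2\int K^2$ if $T=\infty$. On the other hand, $(2-d/dt)S_T^2$ is a positive multiple of the Dirac mass at $0$, repeated periodically if $T<\infty$. Hence, with $m$ a suitable positive multiple of $(2-d/dt)K^2$,

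$$K^2(t)=\int_TS_T^2(t-s)\,dm(s)\qquad\text{a.e.} \tag{16}$$

Indeed, the difference of the two sides is a multiple of $e^{2t}$ which is periodic or integrable, and so vanishes.

Let $M=\int_Tdm$. The Schwarz inequality and (16) give $\int_TS_T(t-s)\,dm(s)\le M^{1/2}K(t)$. Integrating over $t$, we get $M^{1/2}\le\int_TK$. Since translates of trial functions are trial functions, (16) and (12) also give

$$\int_TK^2y^2\,dt\le\frac M{\gamma_T^2}\int_T(\dot y^2+\mu^2y^2)\,dt .$$

Thus (15) forces $M\ge\gamma_T^2$. $\square$

For $T=\infty$, the inequality $M^{1/2}\le\int K$ is the one used in Section III of Ref. 5. In this case the lemma says that one bound state requires $I\ge j$. The main problem is to find the cost of each further bound state.

## III - Proof of the bound

We shall cut out of $K$ a piece which carries exactly one node. The cuts will be placed so that the piece can be continued periodically and the two remaining parts can be joined. They are found by intersecting a curve with its own translate, a device familiar from Hedlund's work on geodesics of the torus$^{10}$ and from Hopf's chord theorem$^{11}$.

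Let $K$ be admissible and integrable, and consider

$$\ddot y=(\mu^2-K^2)\,y . \tag{17}$$

We use two standard facts$^{12,13}$, valid because $K^2$ is integrable. First, at each end of the line, (17) has two solutions with $(y,\dot y)\sim e^{\pm\mu t}(1,\pm\mu)$. Second, $N(K)$ is finite and equals the number of zeros of the *regular* solution, the one which behaves like $e^{\mu t}$ at $-\infty$.

**Lemma 2**

*Let $K$ be admissible, integrable, continuous and strictly positive, with $N(K)=n\ge2$. Let $y$ be the regular solution. Then there exist $t_1<t_2$ and $\kappa>0$ such that*

$$K(t_2)=K(t_1),\qquad(y,\dot y)(t_2)=-\kappa\,(y,\dot y)(t_1), \tag{18}$$

*and $y$ has exactly one zero in $(t_1,t_2]$.*

*Proof.* Write $y=A\sin\theta$, $\dot y=A\cos\theta$, with $A>0$, $\theta$ continuous, and $\theta(-\infty)=\theta_-=\operatorname{arccot}\mu\in(0,\pi/2)$. At a zero of $y$ we have $\dot\theta=1$. The integer part of $\theta(t)/\pi$ is therefore the number of zeros in $(-\infty,t]$. As $t\to+\infty$, $\cot\theta$ tends to $\mu$ or to $-\mu$, so $\theta$ has a limit $\theta_+>n\pi\ge2\pi$.

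The plane curve $t\mapsto(\theta(t),K(t))$ runs through the open upper half-plane from $(\theta_-,0)$ to $(\theta_+,0)$. Its translate by $(\pi,0)$ runs from $(\theta_-+\pi,0)$ to $(\theta_++\pi,0)$. The endpoints interlace on the boundary:

$$\theta_-<\theta_-+\pi<\theta_+<\theta_++\pi .$$

By the Jordan curve theorem the two curves meet, necessarily in the open half-plane. So there are finite $t_1,t_2$ with $\theta(t_2)=\theta(t_1)+\pi$ and $K(t_2)=K(t_1)$, which is (18). The integer part of $\theta/\pi$ is larger by one at $t_2$ than at $t_1$. Hence $t_2>t_1$, and $(t_1,t_2]$ contains exactly one zero. $\square$

Put $T=t_2-t_1$, and let $K_0$ be the $T$-periodic function which equals $K$ on $[t_1,t_2]$. It is continuous by (18), and hence admissible. Also by (18), the restriction of $y$ to $[t_1,t_2]$ extends to a solution $y_0$ of the equation with $K_0$ such that $y_0(t+T)=-\kappa y_0(t)$.

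If $\tau$ is a zero of $y_0$, so is $\tau+T$. The restriction of $y_0$ to $[\tau,\tau+T]$, continued antiperiodically, is then a trial function. An integration by parts shows that it satisfies (15) for $K_0$, with equality. Lemma 1 gives

$$\int_{t_1}^{t_2}K\,dt\ge\gamma_T\ge\gamma . \tag{19}$$

Now remove this piece, setting $K_1(t)=K(t)$ for $t\le t_1$ and $K_1(t)=K(t+T)$ for $t\ge t_1$. The function $K_1$ is again continuous, positive, admissible and integrable. Its regular solution is $y(t)$ for $t\le t_1$ and $-y(t+T)/\kappa$ for $t\ge t_1$. Consequently

$$N(K_1)=n-1,\qquad\int K_1\le\int K-\gamma .$$

After $n-1$ such steps one bound state is left, and by Lemma 1 the remaining integral is at least $j$. Thus $\int K\ge j+(n-1)\gamma$.

Finally, let $K$ be any integrable admissible function. For $\varepsilon>0$, the function

$$\widetilde K(t)=\frac{e^\varepsilon}\varepsilon\int_0^\varepsilon K(t-s)\,ds+\frac\varepsilon{\cosh t}$$

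is continuous, positive and admissible, with integral $e^\varepsilon I+\pi\varepsilon$. Since $K(t-s)\ge e^{-s}K(t)$, we have $\widetilde K\ge K$, and so $N(\widetilde K)\ge N(K)$. Applying the preceding result to $\widetilde K$ and letting $\varepsilon\to0$, we arrive at

**Theorem 1**

*Let $\ell>-1/2$ and $\nu>-2$, and let $V\le0$ satisfy (5). If $n_\ell\ge1$, then*

$$\int_0^\infty|V(r)|^{1/2}dr\ \ge\ j+(n_\ell-1)\,\gamma\ \ge\ n_\ell\,\gamma . \tag{20}$$

## IV - Optimality of the two constants

Let $I_n$ be the infimum of $I$ over the potentials which satisfy (5) and have $n_\ell\ge n$. We estimate it from above with two families of examples.

*Separated wells.* Let $\lambda>j$. Some $y\in C_c^\infty(\mathbb R)$ makes (10) negative for $K=\lambda S_\infty$. Choose $s_1,\dots,s_n$ so that the functions $y(t-s_i)$ have disjoint supports, and take $K=\lambda\sum_iS_\infty(t-s_i)$. The form (10) is negative on the span of these $n$ functions, and $\int K=n\lambda$. Hence $I_n\le nj$. In the variable $r$, a single well is a truncated power $r^\nu$, the test potential of Ref. 5.

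*Staircases.* Let $T<\infty$, and take

$$K(t)=\begin{cases}\gamma_T\,e^t/(e^T-1),&t<0,\\ \gamma_T\,S_T(t),&0\le t<(n+1)T,\\ 0,&t\ge(n+1)T .\end{cases}$$

This function is admissible. The minimizer of (12) solves (17) on $[0,(n+1)T)$ and, being antiperiodic, has at least $n+1$ zeros there. By Sturm's separation theorem the regular solution has at least $n$ zeros. Hence

$$I_n\le\Big(n+1+\frac1{e^T-1}\Big)\gamma_T .$$

Here $r^{-\nu}|V|$ is a step function. Successive radii have the ratio $e^{T/\beta}$, and successive heights the ratio $e^{-2T}$.

Together, the two families give $\limsup I_n/n\le\gamma_T$ for every $T\le\infty$. Combining this with Theorem 1, we obtain

**Theorem 2**

*One has*

$$j+(n-1)\gamma\le I_n\le nj,\qquad I_1=j,\qquad\lim_{n\to\infty}I_n/n=\gamma . \tag{21}$$

*Consequently, if $n_\ell\le1+A(I-B)$, with $A>0$, holds for all potentials which satisfy (5) and have a bound state, then $A\ge1/\gamma$ and $B\le j$. The best constant in $n_\ell\le CI$ is $C=1/\gamma$.*

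## V - The case $\mu\le1$

We show that in this range $\gamma_T\ge j$ for every finite $T$.

Suppose first that $\mu\le1/2$. We move the origin to a node, as in Section III of Ref. 5. Let $y$ minimize (12), and let $\tau$ be one of its zeros. Put $x=e^t$, $u=x^{1/2}y$ and $k=\gamma_TS_T/x$, so that $k$ is nonincreasing. On the interval $[x_0,x_1]=[e^\tau,e^{\tau+T}]$ we have $\int k\,dx=\gamma_T$. Since $\mu^2\le1/4$, we also have there

$$\int k^2u^2dx=\int\Big[u'^2+\frac{\mu^2-\frac14}{x^2}u^2\Big]dx\ge\int\Big[u'^2+\frac{\mu^2-\frac14}{(x-x_0)^2}u^2\Big]dx .$$

Extend $u$ and $k$ by zero beyond $x_1$, and take $\log(x-x_0)$ as the new variable. Then $(x-x_0)k$ is admissible, with integral $\gamma_T$. The function $(x-x_0)^{-1/2}u$ is in $H^1(\mathbb R)$, because $u$ is Lipschitz and vanishes at $x_0$ and $x_1$. The last inequality becomes (15) on the whole line, and Lemma 1 gives $\gamma_T\ge j$.

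For $\mu>1/2$ the translation changes the centrifugal term in the wrong direction, and we need an equation for $\gamma_T$. Let $D(\lambda)$ be the trace of the transfer matrix of $\ddot y=(\mu^2-\lambda^2S_T^2)y$ over one period. An antiperiodic solution exists exactly when $D(\lambda)=-2$. We show in the Appendix that, for all $\mu>0$, $D+2=2\cosh(T/2)\,F_T$, where

$$F_T(\lambda)=\frac1{\sqrt{1+q}}+\cos\lambda+4q\int_0^1P_L'\big(1+2q(1-v^2)\big)\cos\lambda v\,dv . \tag{22}$$

Here $q=\sinh^2(T/2)$ and $P_L$ is the Legendre function. Thus *$\gamma_T$ is the first positive zero of $F_T$.*

Now let $1/2<\mu\le1$, that is, $0<L\le1/2$. Since $P_L'>0$ on $[1,\infty)$ (see Appendix), (22) can be written

$$\frac{F_T(\lambda)}{F_T(0)}=\int\cos\lambda v\,d\rho_T(v),$$

where $\rho_T$ is a probability measure on $[0,1]$ with an atom at each end and a density in between. Let $\rho_\infty$ be the probability measure on $[0,1]$ with density proportional to $(1-v^2)^{L-1}$. Poisson's integral$^{14}$ gives

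$$\int\cos\lambda v\,d\rho_\infty(v)=\Gamma(\mu)\Big(\frac2\lambda\Big)^{\mu-1}J_{\mu-1}(\lambda)=1-\frac{\lambda^2}{4\mu}+\cdots . \tag{23}$$

We compare the two measures by counting sign changes, in the manner of Karlin and Novikoff$^{15}$. Their difference $\Delta=\rho_T-\rho_\infty$ has total mass zero, and two further properties.

(a) *Second moment.* First-order perturbation of the transfer matrix gives

$$D(\lambda)=2\cosh\mu T-\lambda^2\,\frac{\sinh\mu T}\mu\int_TS_T^2\,dt+O(\lambda^4),\qquad\int_TS_T^2\,dt=\tfrac12\coth\tfrac T2 .$$

Comparing the coefficient of $\lambda^2$ in $(D(\lambda)+2)/(D(0)+2)$ with that in (23), we find

$$\int v^2\,d\Delta=\frac1{2\mu}\Big[\frac{\tanh(\mu T/2)}{\tanh(T/2)}-1\Big]\le0 . \tag{24}$$

This inequality holds precisely when $\mu\le1$.

(b) *Sign.* On $(0,1)$, the ratio of the densities of $\rho_T$ and $\rho_\infty$ is a constant times $x^{1-L}P_L'(1+2x)$, with $x=q(1-v^2)$. This expression increases with $x$ and vanishes at $x=0$ (see Appendix). So there is $v_0\in[0,1)$ such that $\Delta\ge0$ on $[0,v_0]$ and $\Delta\le0$ on $(v_0,1)$.

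Take $0<\lambda<j$. Since $j\le j(1)<\pi$, the function $f(w)=\cos(\lambda\sqrt w)$ is decreasing and convex on $[0,1]$. Indeed, $f'(w)=-\frac{\lambda^2}2\,\frac{\sin\lambda\sqrt w}{\lambda\sqrt w}$ is negative and increasing. Let $h$ be the affine function which agrees with $f$ at $w=v_0^2$ and $w=1$. Its slope $h'$ is negative.

By convexity, $(f-h)(v^2)$ is nonnegative on $[0,v_0]$, nonpositive on $(v_0,1)$, and zero at $v=1$. From (b) and then (a),

$$\int\cos\lambda v\,d\Delta\ \ge\ \int h(v^2)\,d\Delta\ =\ h'\int v^2\,d\Delta\ \ge\ 0 .$$

As (23) is positive for $0<\lambda<j$, so is $F_T(\lambda)$. Hence $\gamma_T\ge j$, and we have proved

**Theorem 3**

*If $\mu\le1$, that is, $\nu\ge2\ell-1$, then $\gamma=j$. Every potential $V\le0$ satisfying (5) obeys*

$$n_\ell\le\frac1{j}\int_0^\infty|V(r)|^{1/2}dr , \tag{25}$$

*and this bound is optimal for each number of bound states: $I_n=nj$.*

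This settles the $S$-wave for all $\nu\ge-1$, including the class $\nu=-1$ of the Yukawa potential. By monotonicity in $\mu$, it also shows that $\gamma>0$ for all $\mu$, so that (20) can be written in the form (8).

Let us compare with (4) and (7). Formula (12) shows that $j$ is strictly increasing and $j/\mu$ strictly decreasing in $\mu$, while $j(1/2)=\pi/2$. Hence $\gamma>\pi/2$ for all $\mu>1/2$, and $j>\pi\mu$ for $\mu<1/2$. Furthermore $j>2\sqrt\mu$, because the inverse squares of the positive zeros of $J_{\mu-1}$ add up to $1/(4\mu)$. The improvement is therefore strict whenever $\mu\ne1/2$.

## VI - The case $\mu>1$

We first show that staircases now do better than separated wells. For large $T$, multiply the function $\psi$ of (14) by a cutoff which equals $1$ for $|t|\le T/2-1$ and falls linearly to $0$ at $|t|=T/2$. Continue the product antiperiodically. Since $\psi$ and $\dot\psi$ are $O(e^{-\mu|t|})$, the cutoff changes the integrals of $\dot\psi^2+\mu^2\psi^2$ and $S_\infty^2\psi^2$ by $O(e^{-\mu T})$. Also $S_T\ge S_\infty/(1-e^{-T})$ on $(-T/2,T/2)$. Therefore

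$$\gamma_T\le(1-e^{-T})\big[j+O(e^{-\mu T})\big], \tag{26}$$

which is less than $j$ for large $T$ when $\mu>1$.

Next we compare $\gamma$ with $\pi$. Put $z=1-e^{-T}\in(0,1)$ and $\Lambda=\mu^2-1/4$. When $\mu=1/2$, the integral in (22) vanishes and $\gamma_T=\pi-\alpha$, where

$$\alpha=\arccos\frac1{\cosh(T/2)}=\arcsin\frac z{2-z}=\frac z2+O(z^2),$$

uniformly in $z$. For general $\mu$, the quotient (12) exceeds its value for $\mu=1/2$ by $\Lambda\int_Ty^2/\int_TS_T^2y^2$. Since $z\le1/S_T\le z/(1-z)$, it follows that

$$(\pi-\alpha)^2+\Lambda z^2\ \le\ \gamma_T^2\ \le\ (\pi-\alpha)^2+\frac{\Lambda z^2}{(1-z)^2}. \tag{27}$$

Taking $z$ small on the right gives $\gamma<\pi$. For large $\Lambda$, the choice $z=\pi/(2\Lambda)$ gives $\gamma^2\le\pi^2-\pi^2/(4\Lambda)+O(\Lambda^{-2})$. The left side of (27) is at least $\pi^2-\pi z+(\Lambda-C)z^2$, with an absolute constant $C$. Hence $\gamma^2\ge\pi^2-\pi^2/[4(\Lambda-C)]$ for $\Lambda>C$, and the two estimates agree up to $O(\Lambda^{-2})$.

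Finally, we derive an explicit estimate for $L\ge1$. In this range $P_L'$ is nondecreasing on $[1,\infty)$, and $P_L'(1)=L(L+1)/2$ (see Appendix). For $0<\lambda<\pi$, an integration by parts then shows that the integral in (22) is at least

$$\sigma^3:=\frac{L(L+1)}2\,\frac{\sin\lambda}\lambda .$$

With $c=\cosh(T/2)>1$, this gives

$$F_T(\lambda)\ge\cos\lambda+\frac1c+4\sigma^3(c^2-1), \tag{28}$$

with equality if $L=1$.

The right side of (28) is positive if $\lambda\le\pi/2$. It is also positive if $\sigma\ge1/2$, since it then increases with $c$ from the value $1+\cos\lambda$. In the remaining case its minimum is attained at $c=1/(2\sigma)$, and equals

$$\cos\lambda+3\sigma-4\sigma^3=\sin(3\arcsin\sigma)-\sin(\lambda-\pi/2).$$

This has the sign of $\sigma-\sin[(2\lambda-\pi)/6]$. On $(\pi/2,\pi)$ the latter function decreases strictly from a positive to a negative value. If $\lambda_L$ denotes its zero, then $F_T(\lambda)>0$ for all $T$ and all $\lambda<\lambda_L$. For $L=1$, moreover, $F_T(\lambda_1)=0$ when $c=1/(2\sigma)$. We collect these results in

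**Theorem 4**

*If $\mu>1$, then $\gamma$ is the infimum over $0<T<\infty$ of the first positive zero of (22). It satisfies $j(1)\le\gamma<\min(j,\pi)$, and*

$$\gamma=\pi\Big(1-\frac1{8\mu^2}\Big)+O(\mu^{-4})\qquad(\mu\to\infty). \tag{29}$$

*If $L\ge1$, then $\gamma\ge\lambda_L$, where $\lambda_L$ is the unique root in $(\pi/2,\pi)$ of*

$$\frac{L(L+1)}2\,\frac{\sin\lambda}\lambda=\sin^3\frac{2\lambda-\pi}6 . \tag{30}$$

*For $L=1$, which includes the $P$-wave of a monotone potential, $\gamma=\lambda_1\simeq2.907$.*

The following table gives some examples of the bounds on $n_\ell\ge1$, with rounded constants. The first three new bounds have the optimal constants, and the last uses $\gamma\ge\lambda_2$. The semi-classical coefficient is $1/\pi\simeq0.318$.

| $\ell$ | $\nu$ | $\mu$ | Bounds (3), (4), (7) | Bound (8) |
|---|---|---|---|---|
| 0 | 1 | 1/3 | $0.866\,I$ | $0.805\,I$ |
| 0 | −1 | 1 | $0.637\,I$ | $0.416\,I$ |
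| 1 | 0 | 3/2 | $1+0.637\,(I-2.114)$ | $1+0.344\,(I-\pi)$ |
| 2 | 0 | 5/2 | $1+0.637\,(I-2.910)$ | $1+0.330\,(I-4.493)$ |

For monotone potentials, the factor two between (3) and the semi-classical value is thus peculiar to the $S$-wave. It drops to about $1.08$ in the $P$-wave and tends to $1$ as $\ell\to\infty$.

For $\mu>1$ we have determined $I_1$ and $\lim I_n/n$, but not the individual thresholds $I_n$ with $n\ge2$. For these we have only the estimates of Section IV.

## Appendix

*Derivation of (22).* Over one period, $x=\lambda S_T(t)$ runs from $a=\lambda/(e^T-1)$ to $b=ae^T$. We have

$$b-a=\lambda,\qquad\frac{a+b}{\sqrt{ab}}=2\cosh\frac T2,\qquad\frac{\lambda^2}{ab}=4q . \tag{A.1}$$

The equation becomes $(x\partial_x)^2y=(\mu^2-x^2)y$ or, for $u=x^{1/2}y$,

$$u''=\big[L(L+1)x^{-2}-1\big]u . \tag{A.2}$$

Its solution with $u(a)=0$, $u'(a)=1$ is

$$U(a,x)=\int_0^{x-a}P_L(\xi)\cos s\,ds,\qquad\xi=1+\frac{(x-a)^2-s^2}{2ax}. \tag{A.3}$$

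The kernel $R=P_L(\xi)$ is the classical Riemann function of the Euler-Poisson-Darboux equation$^{16}$, and (A.3) can be checked directly. One has

$$\xi_x^2-\xi_s^2=(\xi^2-1)/x^2,\qquad\xi_{xx}-\xi_{ss}=2\xi/x^2,$$

so Legendre's equation gives $R_{xx}-R_{ss}=L(L+1)R/x^2$. Moreover $R_s=0$ at $s=0$, while $R=1$ and $R_x+R_s=0$ on $s=x-a$. Differentiate (A.3) twice, and integrate the term $R_{ss}\cos s$ twice by parts. The boundary terms cancel, and (A.2) follows.

The function $G=U/\sqrt{ax}$ is therefore the solution $y$ with initial data $(y,x\partial_xy)=(0,1)$ at $x=a$. Differentiating these two conditions with respect to $a$ shows that $-a\partial_aG$ is the solution with initial data $(1,0)$. Hence

$$D=(b\partial_b-a\partial_a)\,G(a,b).$$

The operator $b\partial_b-a\partial_a$ annihilates $ab$ and maps $b-a$ to $a+b$. Consequently

$$D=\frac{a+b}{\sqrt{ab}}\Big[\cos\lambda+\frac\lambda{ab}\int_0^\lambda P_L'\Big(1+\frac{\lambda^2-s^2}{2ab}\Big)\cos s\,ds\Big]. \tag{A.4}$$

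Setting $s=\lambda v$ and using (A.1), we obtain (22). $\square$

*Properties of $P_L'$.* Let $L>0$ and $x>0$. From $P_L(1+2x)={}_2F_1(-L,L+1;1;-x)$ we get

$$P_L'(1+2x)=\tfrac12L(L+1)\,H(x),\qquad H(x)={}_2F_1(1-L,L+2;2;-x). \tag{A.5}$$

The differentiation formulas for the hypergeometric function$^{14}$ give

$$\begin{aligned}H'(x)&=\tfrac12(L-1)(L+2)\;{}_2F_1(2-L,L+3;3;-x),\\ \big(x^{1-L}H\big)'&=(1-L)\,x^{-L}\;{}_2F_1(2-L,L+2;2;-x).\end{aligned} \tag{A.6}$$

By Pfaff's transformation,

$${}_2F_1(A,B;C;-x)=(1+x)^{-B}\,{}_2F_1\Big(C-A,B;C;\frac x{1+x}\Big),$$

which is positive when $B$, $C$ and $C-A$ are positive. This applies to the three hypergeometric functions in (A.5) and (A.6). Hence $P_L'(1+2x)$ is positive for $L>0$ and nondecreasing for $L\ge1$, while $x^{1-L}P_L'(1+2x)$ increases from zero for $0<L<1$. $\square$
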